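\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hW}{\widehat W}
\newcommand{\tW}{\widetilde W}
\newcommand{\supp}{\operatorname{supp}}

\title{\Large\textbf{The Whole Path of the Self-repelling Burglar}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the conditional law of the entire trajectory $(X_t,\,0\le t\le1)$ of the polynomially self-repelling motion (PSRM) given its local time profile $L_1$. This extends Yu's theorem on the endpoint $X_1$. The conditioned process is built from an explicit stochastic flow. It exists for every admissible continuous profile and depends continuously on it. We also describe the conditioned path of the true self-repelling motion (TSRM).
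\end{abstract}

{\bf Classification}. 60J55, 60K35, 60H10.

\section{Introduction}

Consider a continuous real process $X$ with $X_0=0$ whose occupation measure up to time $t$ has a density $L_t(x)$, jointly continuous in $(t,x)$. The profile $L_1$ tells how long the process stayed at each place, but not in which order. The \emph{burglar problem}, in its full form, asks for that order:
\begin{equation}\label{star}
\text{given $L_1$, what is the law of $(X_t,\,0\le t\le 1)$?}\tag{$\star$}
\end{equation}
For Brownian paths stopped at suitable times, this was answered by Aldous~\cite{Al} and by Warren and Yor~\cite{WY}. Perturbed reflecting Brownian motions and loop soups are treated in~\cite{LST,AHS,Dr,Wa}. In the Brownian setting, a change of scale removes the dependence on the profile.

For self-repelling motions, to our knowledge, only the last point of the path has been located. Dumaz~\cite{Du} did this for the TSRM of T\'oth and Werner~\cite{TW}. Yu~\cite{Yu3} did it for the PSRM, which was constructed in~\cite{Yu2} and shown in~\cite{KMMP} to be the scaling limit of polynomially self-repelling walks. We solve~\eqref{star} for both processes.

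\bigskip

Fix $\alpha>0$ and put $\beta=(2\alpha+1)^{-1}$. Unless stated otherwise, $X$ is PSRM$_\alpha$. For $(a,r)\in\Hh:=\R_+\times\R$, let
$$\tau_a^r:=\inf\{t:\,L_t(r)>a\},\qquad L^{a,r}:=L_{\tau_a^r}.$$
If $W$ is a white noise on $\Hh$, then $W^*$ denotes its image under $(\ell,x)\mapsto(\ell,-x)$.

\begin{proposition}[{\cite[Definition~1.1 and Section~4]{Yu2}}]\label{p:RK}
The PSRM is continuous and has jointly continuous local times. The pair $(X_t,L_t)$ is Markov, and $(cX_{t/c^2})_{t\ge0}$ has the law of $X$ for every $c>0$. There is a white noise $W$ on $\Hh$ such that, for each fixed $(a,r)$, almost surely $\tau_a^r<\infty$ and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item on $[r,\infty)$, $L^{a,r}$ is the pathwise unique strong solution of
\begin{equation}\label{e:PSR}
\dd S(x)=2\int_0^{S(x)}\Big(\frac{\ell}{S(x)}\Big)^{\alpha}W(\dd\ell,\dd x)+\beta\,\dd x,\qquad S(r)=a,
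\end{equation}
absorbed at its first zero in $[r\vee0,\infty)$;
\item $L^{a,r}(-\,\cdot)$ has the same description, with $-r$ and $-W^*$ in place of $r$ and $W$.
\end{enumerate}
\end{proposition}

Let $f\in C_c(\R,\R_+)$ be supported on an interval. Its \emph{cut-points} are its zeros in the interior of that interval. Call $(f,r)$ \emph{admissible} if $f(0)f(r)>0$ and all cut-points lie between $0$ and $r$. Let $\mathscr A$ be the set of admissible pairs and $I(f)$ the closure of $\{r:(f,r)\in\mathscr A\}$. Each half of $L^{a,r}$ is a multiple of a squared Brownian motion until absorption, so $(L^{a,r},r)\in\mathscr A$ almost surely when $a>0$. The endpoint theorems read as follows.

\begin{theorem}[{\cite[Theorem~1.3]{Yu3}, \cite[Theorem~1.1]{Du}}]\label{t:end}
Given $L_1=f$, the endpoint $X_1$ of the PSRM has a density $p_f$ proportional to $\sqrt f\,\ind_{I(f)}$. For the TSRM it is uniform on $I(f)$.
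\end{theorem}

We now define a path for each $(f,r)\in\mathscr A$. Write $D_f:=\{(\ell,x):0<\ell<f(x)\}$ and $|f|:=\int f$, and let $B$ be a white noise on $\Hh$.

\medskip\noindent\emph{Lines.} From $P=(b,y)\in D_f$ with $y\ge0$ we start a line $S=S^P$ on $[y,\infty)$, with $S(y)=b$. It is determined by requiring that
$$V(x):=\int_{S(x)}^{f(x)}\frac{\dd\ell}{\ell^{\alpha+1}}$$
solve
\begin{equation}\label{e:V}
\dd V(x)=2\int_{S(x)}^{f(x)}\frac{B(\dd\ell,\dd x)}{\ell^{\alpha+1}}+\Big(\frac1{S(x)^{\alpha+1}}+\frac{\epsilon(x)}{f(x)^{\alpha+1}}\Big)\dd x,
\end{equation}
where $\epsilon(x)=1$ for $x<r$ and $\epsilon(x)=-1$ for $x\ge r$. The line is absorbed at $0$ as soon as $V$ explodes or $f$ vanishes. For $y\le0$, we define $S^P$ on $(-\infty,y]$ as the mirror image, using $f(-\,\cdot)$, $-r$ and $B^*$. Thus lines run away from the origin.

\medskip\noindent\emph{Order.} Let $P_i=(b_i,y_i)$, $i\ge1$, be independent uniform points of $D_f$, independent of $B$. If $y_i,y_j$ have the same sign and $|y_i|<|y_j|$, put $i\prec j$ when $S^{P_i}(y_j)<b_j$, and $j\prec i$ otherwise. If their signs differ, put $i\prec j$ when $\rho_i<\rho_j$, where
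$$\rho_j:=\sup\{c\in\mathbb Q\cap(0,f(0)):\,S^{(c,0)}(y_j)<b_j\},\qquad\sup\varnothing:=0.$$

\noindent\emph{Path.} Cut $[0,|f|]$ into $n$ equal intervals. Let $Z_n$ be the step function that takes on them the values $y_1,\dots,y_n$, arranged according to $\prec$.

\medskip

Paths are held constant after their lifetime. With $d_H$ the Hausdorff distance, we give $\mathscr A$ the metric
$$\|f-g\|_\infty+|r-s|+d_H(\supp f,\supp g)+d_H\big(f^{-1}(0),g^{-1}(0)\big)$$
between $(f,r)$ and $(g,s)$.

\begin{theorem}\label{t:all}
For every $(f,r)\in\mathscr A$, almost surely, $\prec$ is a total order and $Z_n$ converges uniformly to a continuous path $Z^{f,r}$ on $[0,|f|]$. This path is a function of $B$ alone, goes from $0$ to $r$, and has occupation density $f$. If $(f_k,r_k)\to(f,r)$ in $\mathscr A$, then $Z^{f_k,r_k}\to Z^{f,r}$ uniformly, in probability.
\end{theorem}

Let $\Q_{f,r}$ be the law of $Z^{f,r}$. Our main result answers~\eqref{star}.

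\begin{theorem}\label{t:main}
For every $\alpha>0$, almost surely $(L_1,X_1)\in\mathscr A$, and the conditional law of $(X_t,\,0\le t\le1)$ given $(L_1,X_1)$ is $\Q_{L_1,X_1}$. Hence its conditional law given $L_1=f$ is
$$\frac{\int_{I(f)}\sqrt{f(r)}\;\Q_{f,r}\,\dd r}{\int_{I(f)}\sqrt{f(r)}\,\dd r}.$$
\end{theorem}

Yu's theorem is the marginal of this law at time $1$; we use it as an input for the second assertion only. The PSRM on $[0,1]$ can thus be assembled from three independent ingredients: the profile, a uniform variable that selects $r$, and a white noise. By Theorem~\ref{t:all}, the conditioning is also meaningful pointwise: at any $(f,r)$ in the support of the law of $(L_1,X_1)$, conditioning on shrinking balls around $(f,r)$ yields $\Q_{f,r}$ in the limit. By scaling, Theorem~\ref{t:main} holds at every fixed time. It therefore also identifies the time reversal of the Markov process $(X_t,L_t)$: in time $s$, it moves from $(r,f)$ to the position and profile of $Z^{f,r}$ at time $|f|-s$.

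The Warren--Yor reduction is not available here. If $S\le f$ both solve~\eqref{e:PSR}, the ratio $R=S/f$ satisfies $\dd\langle R,f\rangle=4\beta(R^{\alpha+1}-R)\,\dd x$, which vanishes identically only for $\alpha=0$. Our substitute is a time inversion of $W$ in the local time variable. After this inversion, each profile is driven by the noise \emph{above} it, and the noise below is untouched by the conditioning.

Several ideas come from earlier work. Splitting a white noise along a flow line is used by A\"id\'ekon, Hu and Shi~\cite{AHS}; decomposition results for the PSRM flow, which we do not use, appear in~\cite{Yu2}. Recovering a path by ordering sampled points is in the spirit of Aldous~\cite{Al}. Ordering by flow lines and integrating over inverse local times come from~\cite{TW}, and the latter device is also used in~\cite{Yu3}.

\paragraph{Structure of the paper.}
Section~\ref{s:noise} derives~\eqref{e:V} from the inverted noise. Section~\ref{s:burglar} proves Theorem~\ref{t:main} and its counterpart for the TSRM. Section~\ref{s:all}, which does not rely on Section~\ref{s:burglar}, proves Theorem~\ref{t:all}.

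\section{Inverting the white noise}\label{s:noise}

We first check that the lines are well defined. For $f(x)>0$ and $v\ge0$, set
$$s_x(v):=\big(f(x)^{-\alpha}+\alpha v\big)^{-1/\alpha},\qquad h_x(v):=s_x(v)^{-\alpha-1}=\big(f(x)^{-\alpha}+\alpha v\big)^{1+1/\alpha}.$$
Then $S(x)=s_x(V(x))$. Equation~\eqref{e:V} has drift $\mu_x(v)=h_x(v)+\epsilon(x)h_x(0)$ and noise coefficient $\sigma_x(v,\ell)=2\ell^{-\alpha-1}\ind_{\{s_x(v)<\ell<f(x)\}}$. Note that $\sigma_x(0)=0$, $\mu_x(0)\ge0$, and
\begin{equation}\label{e:YW}
\|\sigma_x(v)-\sigma_x(v')\|_{L^2(\dd\ell)}^2=4\int_v^{v'}h_x(z)\,\dd z,\qquad v\le v'.
\end{equation}
Truncate the coefficients at $v=M$, on a compact interval where $f>0$. They are then bounded, $\mu$ is Lipschitz in $v$, and~\eqref{e:YW} is at most $C|v-v'|$. Under these Yamada--Watanabe conditions there is a pathwise unique strong solution; see~\cite[Section~2]{DL} and, for coefficients depending on $x$, \cite[Section~3]{Yu1}, applied on each side of $r$. For two such equations driven by the same noise, the Yamada--Watanabe estimate gives, for every $\eta>0$,
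\begin{equation}\label{e:stab}
\sup_x\e|V(x)-V'(x)|\le\eta+C|V(y)-V'(y)|+C_\eta\int\sup_v\big(|\mu_x-\mu'_x|+\|\sigma_x-\sigma'_x\|^2\big)(v)\,\dd x.
\end{equation}
With Doob's inequality, this shows that the truncated solution depends continuously on $f$, $r$ and $V(y)$, uniformly in $x$ and in probability.

Letting $M\to\infty$ defines $V\ge0$ up to its explosion, where it tends to $\infty$. So $S^P$ is continuous. We fix jointly measurable versions. By pathwise uniqueness, two lines that meet stay together, and lines never cross. We also allow the starting heights $b=0$, which gives the \emph{zero line}, and $b=f(y)$.

\begin{lemma}\label{l:touch}
If $y\ge r\vee0$, the line started from $(f(y),y)$ is $f$ itself. If $0\le y<r$, a line started at abscissa $y$ has $V>0$ on $(y,r]$ until it is absorbed.
\end{lemma}

\begin{proof}
Beyond $r$, $V\equiv0$ solves~\eqref{e:V}, and $f$ has no cut-point. Before $r$, the drift of $\log V$ is
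$$V^{-2}\Big(V\big(h_x(V)+h_x(0)\big)-2\int_0^Vh_x(z)\,\dd z\Big),$$
which is nonnegative because $h_x$ is convex. A continuous local martingale cannot tend to $-\infty$, so $V$ cannot reach $0$ from a positive value. Since $\mu_x(0)>0$, it cannot vanish on an interval either.
\end{proof}

\begin{proposition}\label{p:noise}
Fix $a>0$ and $r\in\R$, and let $f=L^{a,r}$. On an extension of the probability space there is a white noise $B$, independent of $f$, with the following property. For each fixed $P=(b,y)$, almost surely on $\{P\in D_f\}$, the line $S^P$ built from $(f,r,B)$ coincides with $L^{b,y}$ on its domain.
\end{proposition}

\begin{proof}
\emph{Step 1: inversion.} For $c>0$, let
$$g_c(\ell):=\ell^{-\alpha-1}\ind_{\{\ell>c\}},\qquad e_c(\ell):=c^{-2\alpha-1}\ell^{\alpha}\ind_{\{\ell<c\}}.$$
Both families are total in $L^2(\R_+)$, and
$$\langle g_c,g_{c'}\rangle=\beta(c\vee c')^{-2\alpha-1}=\langle e_c,e_{c'}\rangle.$$
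So $g_c\mapsto e_c$ extends to a unitary operator $U$. Let it act on the variable $\ell$, and define a white noise by $\hW(\phi):=W(U\phi)$. The noise coefficient in~\eqref{e:PSR} is $2S^{\alpha+1}e_S$. Hence~\eqref{e:PSR} is equivalent to
\begin{equation}\label{e:inv}
\dd S=2S^{\alpha+1}\int g_{S}(\ell)\,\hW(\dd\ell,\dd x)+\beta\,\dd x,
\end{equation}
the coefficient being $0$ at $S=0$. With $\varphi(c):=c^{-\alpha}/\alpha$, It\^o's formula gives, while $S>0$,
\begin{equation}\label{e:phi}
\dd\varphi(S)=-2\int g_S(\ell)\,\hW(\dd\ell,\dd x)+S^{-\alpha-1}\dd x.
\end{equation}

\emph{Step 2: splitting.} Let $W'$ be an independent white noise. Let $\cN_J$ be generated by $\hW$ and $W'$ on $\R_+\times J$. With $D=D_f$, define
$$\tW(\phi):=\hW(\phi\ind_D)+W'(\phi\ind_{D^c}),\qquad A(\phi):=\hW(\phi\ind_{D^c})+W'(\phi\ind_D).$$
These are forward It\^o integrals on $\{x>r\}$ and backward It\^o integrals on $\{x<r\}$. By L\'evy's characterization, $\tW$ and $A$ are independent white noises on each side of $r$. The two sides are independent of each other. Since $g_{f(x)}$ vanishes on $D$, both halves of $f$ solve their equations with $A$ in place of $\hW$. By strong uniqueness, $f$ is a function of $A$, and so is independent of $\tW$. Set
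$$B(\phi):=\tW(-\operatorname{sgn}(x)\phi).$$
The construction is symmetric under $x\mapsto-x$, $W\mapsto-W^*$, so it suffices to treat $y\ge0$.

For $x\ge0$, put $\cG_x:=\sigma(f)\vee\cN_{(-\infty,x]}$. We claim that $\tW$ is a white noise for this filtration. It is adapted. The restriction of $(A,\tW)$ to $(x,\infty)$ is independent of $\cN_{(-\infty,x]}$. This follows from L\'evy's characterization if $x\ge r$, and from its $\cN_{(x,\infty)}$-measurability if $x<r$. Restarting the equation of $f$ at $x$ shows that $f$ is measurable with respect to $\cN_{(-\infty,x]}$ and $A|_{(x,\infty)}$. As $A$ is independent of $\tW$, the claim follows.

Let $S=L^{b,y}$ on $[y,\infty)$. It is $\cG$-adapted, and on $\{P\in D\}$ we have $S\le f$ because $\tau_b^y<\tau_a^r$. We show that $V=\varphi(S)-\varphi(f)$ solves~\eqref{e:V} on this event while $S>0$.

\emph{Step 3: beyond $r$.} Here both $S$ and $f$ satisfy~\eqref{e:phi}. Since $g_S-g_f=g_S\ind_D$ almost everywhere, subtraction gives~\eqref{e:V} with $\epsilon=-1$.

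\emph{Step 4: between $0$ and $r$.} Let $y<x\le r$ and $\delta>0$, and let $\Omega_0$ be the event that $\delta<S<f$ on $[y,x]$. Now $f$ is driven from right to left by $-\hW$. Applying~\eqref{e:phi} to each curve in its own direction gives, on $\Omega_0$,
\begin{equation}\label{e:two}
V(x)-V(y)=-2\Big(\overrightarrow{\int}g_{S\vee\delta}\,\dd\hW-\overleftarrow{\int}g_{f\vee\delta}\,\dd\hW\Big)+\int_y^x\big(S^{-\alpha-1}+f^{-\alpha-1}\big).
\end{equation}
The arrows denote forward and backward It\^o integrals over $\R_+\times[y,x]$.

Take a partition $(x_j)$ of $[y,x]$, and let $\bar S$ equal $c_j:=S(x_j)\vee\delta$ on $\Delta_j=[x_j,x_{j+1})$. On $\Delta_j$, enlarge the backward filtration by $\cN_{(-\infty,x_j]}$. This makes $c_j$ known and preserves the white noises. The integrand $g_{c_j}\ind_D$ is then backward adapted, and it is also $\cG_{x_j}$-measurable. Its backward integral against $\tW$ over $\Delta_j$ therefore equals its forward $\cG$-integral. Indeed, this is clear for step integrands with both properties, and these approximate it in $L^2$. By the definition of $\tW$, the backward integral also equals that of $g_{c_j}\ind_D$ against $\hW$.

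On the event that $\bar S\le f$ on $[y,x]$, we have $g_{c_j}\ind_D=g_{c_j}-g_{f\vee\delta}$ almost everywhere on $\R_+\times\Delta_j$. The integrand $g_{c_j}$ is constant in $x$, so its forward and backward integrals agree. Summing over $j$, the locality of stochastic integrals gives, on this event,
$$\overrightarrow{\int}g_{\bar S}\ind_D\,\dd\tW=\overrightarrow{\int}g_{\bar S}\,\dd\hW-\overleftarrow{\int}g_{f\vee\delta}\,\dd\hW.$$
On $\Omega_0$, the event occurs for all fine enough partitions. As the mesh tends to $0$, both forward integrals converge in $L^2$ to the corresponding integrals with $S\vee\delta$. So~\eqref{e:two} is exactly~\eqref{e:V} with $\epsilon=1$.

Taking $x$ and $\delta$ rational, we obtain~\eqref{e:V} on $[y,r]$ until $S$ meets $0$ or $f$. By Lemma~\ref{l:touch}, it does not meet $f$ there at a positive height.

Thus $V$ solves~\eqref{e:V} until $S$ hits $0$, and $S$ is absorbed from then on. Conditioning on $f$, which is $\cG_0$-measurable, pathwise uniqueness gives $S=S^P$.
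\end{proof}

\section{The burglar problem}\label{s:burglar}

The next lemma shows that $\prec$ is modelled on the chronological order. For $P=(b,y)$, write $\tau(P)=\tau_b^y$ and $L^P=L^{b,y}$.

\begin{lemma}\label{l:sort}
Fix a continuous path $\omega$ on $[0,T]$ with jointly continuous local times, and let $f=L_T$ and $f(o)>0$. Let $P_i=(b_i,y_i)$ be independent and uniform in $D_f$. The times $\tau(P_i)$ are independent and uniform on $[0,T]$, and $\omega(\tau(P_i))=y_i$. Almost surely, for $i\ne j$,
\begin{gather*}
\tau(P_i)<\tau(P_j)\iff L^{P_i}(y_j)<b_j,\\
L^{P_j}(o)=\sup\{c\in\mathbb Q\cap(0,f(o)):\,L^{c,o}(y_j)<b_j\}.
\end{gather*}
The step functions obtained by arranging $y_1,\dots,y_n$ chronologically converge uniformly to $\omega$.
\end{lemma}

\begin{proof}
We have $\tau_b^y<t$ if and only if $b<L_t(y)$, and the set of such $(b,y)$ has area $t$. The function $L_\cdot(y)$ increases immediately after $\tau_b^y$ and is locally constant where $\omega\ne y$, so $\omega(\tau_b^y)=y$.

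Since $L^{P_j}(y_j)=b_j$ and local times are nondecreasing, $L^P(y_j)<b_j$ implies $\tau(P)<\tau(P_j)$, while $L^P(y_j)>b_j$ implies the reverse. For $P=P_i$ or $P=(c,o)$, equality has probability zero. This proves both displayed statements. The last assertion follows from the Glivenko--Cantelli theorem and the uniform continuity of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $X^{(t)}$ for the path up to time $t$. We prove two claims.

\medskip
\textbf{Claim 1.} For fixed $a>0$ and $r\in\R$, the conditional law of $X^{(\tau_a^r)}$ given $L^{a,r}=f$ is $\Q_{f,r}$.

\textbf{Claim 2.} Almost surely $(L_1,X_1)\in\mathscr A$, and the conditional law of $X^{(1)}$ given $(L_1,X_1)$ is $\Q_{L_1,X_1}$.

\medskip
\noindent Claim 2 and Theorem~\ref{t:end} together give the theorem.

\medskip\noindent\emph{Proof of Claim 1.}
Take $B$ from Proposition~\ref{p:noise}. Given $(X,B)$, sample the $P_i$ uniformly in $D_f$. By Fubini's theorem, $S^P=L^P$ on the domain of $S^P$, for all sample points and all points $(c,0)\in D_f$ with $c$ rational. By Lemma~\ref{l:sort}, $\prec$ agrees with the chronological order on each side of the origin, and $\rho_j=L^{P_j}(0)$. Hence $\rho_i<\rho_j$ implies $\tau(P_i)<\tau(P_j)$. Since $\prec$ is total by Theorem~\ref{t:all}, it is the chronological order. Therefore $X^{(\tau_a^r)}=Z^{f,r}$ almost surely, and $B$ is independent of $f$.

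\medskip\noindent\emph{Proof of Claim 2.}
As in Lemma~\ref{l:sort}, the map $(a,r)\mapsto\tau_a^r$ sends Lebesgue measure on $\Hh$ to Lebesgue measure on $\R_+$, and $X_{\tau_a^r}=r$. So, for measurable $H\ge0$,
$$\int_0^\infty\e\big[H(X^{(t)})\big]\dd t=\int_\R\int_0^\infty\e\big[H(X^{(\tau_a^r)})\big]\dd a\,\dd r.$$
It follows that $(L_t,X_t)\in\mathscr A$ almost surely for almost every $t$, hence for every $t>0$ by scaling. By Claim 1, it also follows that, for measurable $F,G\ge0$,
\begin{equation}\label{e:palm}
\int_0^1\e\big[G(L_t,X_t)F(X^{(t)})\big]\dd t=\int_0^1\e\big[G(L_t,X_t)\,\Q_{L_t,X_t}(F)\big]\dd t.
\end{equation}
Here we used that $\ind_{\{t\le1\}}$ is a function of $L_t$, since $t=|L_t|$.

Replacing $f$, $r$, $S$ by $cf(\cdot/c)$, $cr$, $cS(\cdot/c)$ preserves~\eqref{e:V}, with a rescaled white noise. Thus $\Q_{cf(\cdot/c),cr}$ is the law of $cZ^{f,r}(\cdot/c^2)$. Any functionals $F$ and $G$ of paths and pairs of duration $1$ extend to all durations so as to be invariant under this scaling. For such extensions, neither integrand in~\eqref{e:palm} depends on $t$. The two integrands therefore agree at $t=1$.
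\end{proof}

The TSRM is simpler, because its lines do not interact until they meet. For $(f,r)\in\mathscr A$, we now run the lines away from $r$. They are independent standard Brownian motions that coalesce on meeting each other, and that follow $f$ once they meet it. They are reflected at $0$ while moving towards the origin, and absorbed at $0$ otherwise. Define $\prec$ and $Z_n$ as before, with sides, distances and the $\rho_j$ taken relative to $r$ instead of the origin.

\begin{theorem}\label{t:TSRM}
Let $X$ be the TSRM. Given $L_1=f$, choose $r$ uniformly in $I(f)$ and perform this construction. Almost surely, $Z_n$ converges uniformly, and the law of its limit is the conditional law of $X^{(1)}$ given $L_1=f$.
\end{theorem}

\begin{proof}
Fix $(a,r)$. By~\cite[Sections~2 and~4]{TW}, summarized in~\cite[Section~2.1]{KP}, the right halves of the $L^{b,y}$ with $y\ge r$ are independent coalescing Brownian motions, reflected and absorbed as above. So are the left halves with $y\le r$. The second family is obtained by duality from the forward system to the left of $r$, and is thus independent of the first.

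A coalescing system can be built by adding its lines in any order. Beginning with $f=L^{a,r}$ shows that, given $f$, the other lines have the law described before the theorem.

For almost all $P,P'$ on opposite sides of $r$, the variables $L^P(r)$ and $L^{P'}(r)$ are determined by different families, so they are independent. At least one is the value of a reflected Brownian motion at a fixed time, so they are almost surely distinct. By Lemma~\ref{l:sort} with $o=r$, the order $\prec$ is chronological, which gives Claim 1. Claim 2 follows as before, using the scaling $(x,\ell,t)\mapsto(c^2x,c\ell,c^3t)$ of the TSRM and of the construction. Theorem~\ref{t:end} supplies the law of $r$.
\end{proof}

For the TSRM we make no claim about \emph{every} profile. See~\cite{Ma} for the difficulties that irregular barriers cause for coalescing Brownian motions.

\section{Arbitrary profiles}\label{s:all}

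We return to the lines~\eqref{e:V} and prove Theorem~\ref{t:all}. Statements are made to the right of the origin; their mirror images also hold.

\begin{lemma}\label{l:merge}
Let $0\le u<w$. The following hold uniformly over all admissible pairs for which $f$ lies between two given positive constants on $[u,w]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $|b-b'|\to0$ with $b,b'\in[0,f(u)]$, we have $\p\big(S^{(b,u)}(w)\ne S^{(b',u)}(w)\big)\to0$.
\item The number of values taken at $w$ by any countable family of lines started in $[0,u]$ is bounded in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that low lines die quickly. Let $\gamma=1/(4\alpha)$. As $v\to\infty$, we have $\int_0^vh_x\sim\alpha\beta vh_x(v)$. So the drift of $V^{-\gamma}$ at $V=v$ is
$$\gamma v^{-\gamma-1}\Big(-\mu_x(v)+\frac{2(\gamma+1)}{v}\int_0^vh_x\Big)\sim-\frac{\gamma\beta}2v^{-\gamma-1}h_x(v)\longrightarrow-\infty.$$
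It is at most $-1$ for $v\ge M_0$, say. Hence $V(x)^{-\gamma}+x$ is a supermartingale until $V$ hits $M_0$ or explodes. If $V(x_0)\ge M>M_0$ at a stopping time $x_0\in[u,w-\delta]$, optional stopping gives
\begin{equation}\label{e:die}
\p\big(S(x_0+\delta)>0\big)\le M^{-\gamma}\big(M_0^\gamma+\delta^{-1}\big).
\end{equation}

Next fix $M$. Let $\theta$ be the time at which the solution started from $M$ at $u$ reaches $2M$. Its coefficients are bounded before $\theta$, so $\p(\theta\le w')\to0$ uniformly as $w'\downarrow u$.

Take two solutions with $0\le V(u)\le V'(u)\le M$, and let $Y=V'-V\ge0$. Before $\theta$, the drift of $Y$ is at most $CY$, and $\dd\langle Y\rangle\ge2cY\dd x$ by~\eqref{e:YW}, for constants $c,C>0$. Put $\lambda(x)=K/(w'-x)$. The drift of $1-e^{-\lambda Y}$ is at most
$$Ye^{-\lambda Y}\big(\lambda^2/K+C\lambda-c\lambda^2\big),$$
which is nonpositive for $K=(1+C(w-u))/c$. Letting $x\uparrow w'$ yields
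\begin{equation}\label{e:merge}
\p\big(V(w')\ne V'(w'),\ \theta>w'\big)\le\frac{K}{w'-u}\big(V'(u)-V(u)\big).
\end{equation}
Assertion (i) follows from~\eqref{e:die} when $b$ and $b'$ are small, and from~\eqref{e:merge} when they are bounded away from $0$.

For (ii), start solutions at $u$ from the dyadic subdivisions of $[0,M]$. Let $N$ be the supremum, over subdivisions, of the number of adjacent pairs that have not merged at $w'$. By~\eqref{e:merge} and monotone convergence, $\e[N;\theta>w']\le KM/(w'-u)$. The value at $w'$ is a monotone function of the dyadic starting point, with at most $N$ jumps. Any other line with $V(u)\le M$ either is squeezed between two merged dyadic lines or passes through a jump location. So these lines take at most $2N+1$ values. By~\eqref{e:die}, for $M$ large, with high probability all the remaining lines are absorbed before $w$.
\end{proof}

\begin{lemma}\label{l:order}
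Almost surely, $\rho_i\ne\rho_j$ whenever $y_iy_j<0$, and $\prec$ is a total order.
\end{lemma}

\begin{proof}
By symmetry assume $r\le0$, and let $y_i<0<y_j$. Given the sample, $\rho_i$ and $\rho_j$ depend on different halves of $B$. So it suffices to show that $\rho_j$ has no atom. Fix $c\in(0,f(0))$. By Lemma~\ref{l:merge}(i), there are almost surely rationals $c'<c<c''$ whose lines merge before $y_j$, and then $\rho_j\notin(c',c'')$. Likewise, some rational line merges before $y_j$ with the zero line, and another with $f$, which is a line by Lemma~\ref{l:touch}. Hence $0<\rho_j<f(0)$.

Now take three points with $0\le y_1<y_2<y_3$. If $1\prec2\prec3$, then $S^{P_1}(y_3)\le S^{P_2}(y_3)<b_3$, so $1\prec3$. If $3\prec2\prec1$, the reverse inequalities give $3\prec1$. This excludes both possible cycles, so $\prec$ is total on each side. Taking $P_1=(c,0)$ shows that $\rho$ is nondecreasing along $\prec$ on each side. Thus $\prec$ orders the points first by $\rho$, and breaks ties by the order of their common side.
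\end{proof}

From now on, fix a sequence $(f_k,r_k)\to(f,r)$ in $\mathscr A$, possibly constant, and use the same $B$ for all $k$. The uniform laws on $D_{f_k}$ converge in total variation. We may therefore couple the samples so that, for each $n$, their first $n$ points equal $P_1,\dots,P_n$ with probability tending to $1$.

\begin{lemma}\label{l:conv}
Let $S_k$ and $S$ be lines started at abscissa $y\ge0$, from heights $b_k\to b>0$. Then $S_k(x)\to S(x)$ in probability for all but countably many $x>y$. For each $n$, the orders on $\{1,\dots,n\}$ associated with $(f_k,r_k)$ and $(f,r)$ agree with probability tending to $1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the absorption time of $S$, and suppose $\p(\zeta=x)=0$. On $\{\zeta>x\}$, convergence follows from~\eqref{e:stab} by localization. If $\zeta<x$ and $f(\zeta)=0$, then $f_k$ has a zero in $(y,x)$ for large $k$, so $S_k(x)=0$.

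In the remaining case, $V$ explodes before $x$. It suffices to consider the event $\{\zeta<x'\}$, where $x'$ and $\delta$ are deterministic, $x'+\delta\le x$, and $f>0$ on $[y,x'+\delta]$. When $V$ first reaches $2M$, we have $V_k\ge M$ outside an event of vanishing probability. Now apply~\eqref{e:die} to $V_k$ and let $M\to\infty$.

Each relation $i\prec j$ is certified by one or two strict inequalities between the height of a line and that of a sample point. For opposite sides, use the lines from $(c,0)$ with $c$ rational and $\rho_i<c<\rho_j$. Since the abscissae of the sample have densities, the second assertion follows from the first.
\end{proof}

Call $[u,w]$ a \emph{strip} if $u<w$, $f>0$ on $[u,w]$, and $[u,w]$ contains neither $0$ nor $r$. The next lemma shows that a finite sample detects every crossing of a strip.

\begin{lemma}\label{l:cross}
For a strip $[u,w]\subset(0,\infty)$, let $E_n$ be the event that the following hold for all $i,j\ge1$ with $y_i<u$ and $y_j>w$:
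\begin{enumerate}[label=\textup{(\alph*)}]
\item some $l\le n$ lies strictly between $i$ and $j$ in the order $\prec$;
\item some $l\le n$ precedes $j$;
\item some $l\le n$ follows $j$ if $r<u$, and some $l\le n$ follows $i$ if $r>w$.
\end{enumerate}
Writing $\p_k$ for the construction with $(f_k,r_k)$, we have $\lim_n\liminf_k\p_k(E_n)=1$.
\end{lemma}

\begin{proof}
We work with $(f_k,r_k)$ for large $k$ and drop the index. Fix $m\in(u,w)$ outside the exceptional set of Lemma~\ref{l:conv} for the limiting line started at height $f(u)$ over $u$. Let $\cT$ consist of the restrictions to $[m,\infty)$ of the following lines: the zero line, the lines from sample points with abscissa in $(0,u)$, the lines from rational points $(c,0)$, and $f$ if $r<u$. By Lemma~\ref{l:merge}(ii), the cardinality of $\cT$ is bounded in probability, uniformly in $k$.

For each $i$ with $y_i<u$ there is $\Gamma_i\in\cT$ such that
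\begin{equation}\label{e:trace}
i\prec j\iff\Gamma_i(y_j)<b_j\qquad\text{whenever }y_j>m.
\end{equation}
If $y_i>0$, take $S^{P_i}$. If $y_i<0$, take the highest of the finitely many restrictions of $S^{(c,0)}$ with $c<\rho_i$, or the zero line if there is none. This works because $\rho_i\ne\rho_j$.

For an integer $J\ge2$, put $c_q=qf(m)/J$, and let $G_q$ be the line from $(c_q,m)$, for $0\le q\le J$. Consider three events.
\begin{enumerate}[label=(\arabic*)]
\item For each $\Gamma\in\cT$, every $G_q$ with $|c_q-\Gamma(m)|\le2f(m)/J$ merges with $\Gamma$ by $w$.
\item If $r>w$, then $\Gamma(m)\le c_{J-1}$ for all $\Gamma\in\cT$.
\item Each open region between $G_{q-1}$ and $G_q$ over $(m,w)$ contains one of $P_1,\dots,P_n$.
\end{enumerate}
The values $\Gamma(m)$ are independent of the noise after $m$. By Lemma~\ref{l:merge}(i) and a union bound, (1) has probability close to $1$ for large $J$, uniformly in $k$. For (2), all the $\Gamma(m)$ are bounded by the value at $m$ of the line started from $(f(u),u)$. By Lemmas~\ref{l:touch} and~\ref{l:conv}, this value converges in probability as $k\to\infty$ to a limit strictly below $f(m)$. So (2) also has probability close to $1$ for large $J$ and $k$.

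Now fix $J$. The lines $G_q$ start at distinct heights, the coefficients of~\eqref{e:V} are locally bounded uniformly in $k$, and the profiles converge uniformly. Hence each region in (3) contains, with high probability, a box of fixed size. So (3) has probability close to $1$ for large $n$, uniformly in large $k$.

Suppose that all three events occur, and let $\Gamma\in\cT$. If $\Gamma(m)\le c_{J-1}$, then (1) and (3) give an index $l^+(\Gamma)\le n$ whose point lies over $(m,w)$, strictly above $\Gamma$, and whose line merges with $\Gamma$ by $w$. Otherwise $r<u$ by (2), and $\Gamma$ merges with $G_J=f$ by $w$. In the same way, either there is such an index $l^-(\Gamma)$ strictly below $\Gamma$, or $\Gamma(w)=0$.

Let $y_i<u$ and $y_j>w$. If $i\prec j$, then $\Gamma_i(y_j)<b_j<f(y_j)$. So $l^+(\Gamma_i)$ exists, and $i\prec l^+(\Gamma_i)\prec j$ by~\eqref{e:trace}. If $j\prec i$, then $\Gamma_i(y_j)>0$, and $j\prec l^-(\Gamma_i)\prec i$. This proves (a). For (b), use $l^+(0)$. For (c), use $l^-(f)$ if $r<u$, and $l^+(\Gamma_i)$ if $r>w$.
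\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The total order $\prec$ is exchangeable, so it has the law of the order induced by independent uniform variables. Hence the limits
$$t_i:=|f|\lim_{n\to\infty}\frac1n\#\{l\le n:\,l\prec i\}$$
exist, are independent and uniform on $[0,|f|]$, and induce $\prec$.

Fix $\eta>0$. Since $\{f>0\}$ is dense in $\supp f$, we can choose finitely many strips such that every subinterval of $\supp f$ of length $\eta/2$ contains one in its interior. Suppose that $E_n$ holds for all of them. By (a), $|y_i-y_j|\le\eta$ whenever no $l\le n$ lies strictly between $i$ and $j$. Consequently, for all $i,j$,
\begin{equation}\label{e:mod}
|t_i-t_j|<\min_{l<l'\le n}|t_l-t_{l'}|\quad\Longrightarrow\quad|y_i-y_j|\le2\eta.
\end{equation}
The events $E_n$ increase with $n$. By Lemma~\ref{l:cross} for the constant sequence, they almost surely occur for large $n$. Thus $t_i\mapsto y_i$ extends to a continuous function $Z$ on $[0,|f|]$.

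By the Glivenko--Cantelli theorem, $Z_n\to Z$ uniformly. Since $Z_n$ is symmetric in $P_1,\dots,P_n$, the Hewitt--Savage law shows that $Z$ is a function of $B$. For continuous $\phi$, the averages of $\phi(y_i)=\phi(Z(t_i))$ converge both to $|f|^{-1}\int\phi f$ and to $|f|^{-1}\int_0^{|f|}\phi(Z(t))\,\dd t$. So $Z$ has occupation density $f$.

By (b), the times $t_j$ with $y_j>w$ are bounded away from $0$, so $Z(0)\le w$. Taking strips close to the origin on both sides gives $Z(0)=0$. In the same way, (c) applied to strips close to $r$ on both sides gives $Z(|f|)=r$.

It remains to prove continuity. Rescale all durations to $1$, which is harmless because $|f_k|\to|f|$. For large $k$, every subinterval of $\supp f_k$ of length $\eta$ contains one of the chosen strips in its interior. Hence~\eqref{e:mod} holds for $(f_k,r_k)$ on the corresponding events $E_n$. The law of the rescaled times $(t_i)$ does not depend on $k$. Lemma~\ref{l:cross} therefore controls the modulus of continuity of $Z^{f_k,r_k}$ in probability, uniformly in large $k$. Writing $Z_n^k$ for the step functions of $(f_k,r_k)$, we deduce that
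$$\lim_{n\to\infty}\limsup_{k\to\infty}\p\big(\|Z_n^k-Z^{f_k,r_k}\|_\infty>\delta\big)=0\qquad\text{for every }\delta>0.$$
For fixed $n$, Lemma~\ref{l:conv} gives $\p(Z_n^k=Z_n)\to1$. Together with $Z_n\to Z^{f,r}$, this shows that $\|Z^{f_k,r_k}-Z^{f,r}\|_\infty\to0$ in probability.
\end{proof}

\end{document}
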